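# Learning Gaussians From Coarse Samples: Unknown Covariance, Polynomial Time Algorithms, and Hardness

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the estimation of a Gaussian $\mathcal N(\mu^\star,\Sigma^\star)$ on $\mathbb R^d$ when each sample is reported only through the cell of a partition that contains it. Fotakis, Kalavasis, Kontonis, and Tzamos (COLT'21) showed that the log-likelihood is concave if the cells are convex and $\Sigma^\star$ is *known*. Recently, Kalavasis, Mehrotra, Zampetakis, Zhou, and Zhu gave a polynomial time algorithm for that case. Concavity is lost when $\Sigma^\star$ is unknown, which leaves two questions:

> *Do convex cells suffice to estimate the covariance in polynomial time?*
> *If they do not, what does?*

We answer both.

1. Convexity does not suffice. Estimation is NP-hard under randomized reductions, even for a known convex partition that preserves a constant fraction of the total variation distance.
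2. Bounded cells suffice. If cells have diameter at most $D$ times the smallest standard deviation, we learn the Gaussian to error $\varepsilon$ in time $d^{\mathrm{poly}(D)}\cdot\widetilde O(1/\varepsilon^2)$, without knowing the partition. The exponent cannot be $D^{o(1)}$ unless SAT has subexponential algorithms.
3. Polynomial time is also possible when a constant fraction of the samples is reported exactly, however complicated the unknown set on which this happens.

Our main tool is an algorithm that learns the likelihood of the cells of an arbitrary partition from a crude proxy for the Gaussian.

## 1 Introduction

Estimation from imprecise records is an old problem. In 1898, Sheppard derived corrections for moments computed from grouped measurements [She98]. Rounding, binning, and sensor saturation all replace a point by a set containing it, and such observations are now called *coarse data* [HR91]. The classical methods are either tied to a particular grid or maximize the likelihood with no guarantee on the running time.

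Fotakis et al. [FKKT21] began the computational study of this problem in high dimensions. In their model, $x$ is drawn from an unknown Gaussian and the learner sees only the cell containing $x$. The partition is assumed to be *information preserving*: Gaussians far from the true one remain far from it after coarsening. They proved that mean estimation is NP-hard for general cells. They also proved that the log-likelihood is concave in the mean for convex cells. Later work turned concavity into a polynomial time algorithm and characterized when the mean is identifiable [KMZ25, KMZZZ26].

These results assume that the covariance is known. The assumption is essential to their method, and the general case has remained open.

> **Question 1:** Can the mean and covariance be estimated in polynomial time from every convex, information-preserving partition?

The log-likelihood can have several separated maximizers once the covariance is unknown. Any algorithm therefore needs a substitute for concavity.

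> **Question 2:** Which properties of the partition make estimation tractable without a concave likelihood?

**Summary of Our Results.** The answer to Question 1 is no, unless $\mathsf{NP}=\mathsf{RP}$ (Informal Theorem 1). For Question 2, we show that the diameter of the cells governs the complexity (Informal Theorem 2). A constant fraction of exact samples is a second sufficient condition (Informal Theorem 3). Both algorithms adapt the strategy that Lee, Mehrotra, and Zampetakis [LMZ24] developed for unknown truncation.

### 1.1 Our Contributions

#### Hardness for Convex Partitions

**Informal Theorem 1** (see Theorem 6.1). *Fix any $\tau>0$. Learning a well-conditioned Gaussian to a small constant error is NP-hard under randomized reductions. This holds even if the partition is known, is $\Omega(1)$-information preserving, and consists of convex polyhedra of diameter at most $d^\tau$.*

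A covering argument learns these instances from $\mathrm{poly}(d)$ samples, so the obstacle is computational. The earlier hardness result [FKKT21] needs non-convex cells.

#### Polynomial Time Algorithms

**Informal Theorem 2** (see Theorem 5.1). *Suppose $\Sigma^\star\succeq I$ and every cell has diameter at most $D$. Then the Gaussian can be learned to total variation error $\varepsilon$ in time $d^{\mathrm{poly}(D)}\cdot\widetilde O(1/\varepsilon^2)$.*

The partition is unknown, and information preservation is not assumed. Convexity is needed only to sample from a Gaussian restricted to an observed cell. Given such a sampler, the theorem also covers non-convex cells.

**Informal Theorem 3** (see Theorem 5.2). *Suppose a $\beta$ fraction of the samples is reported exactly. Then the Gaussian can be learned in time $d^{\mathrm{poly}(1/\beta)}\cdot\widetilde O(1/\varepsilon^2)$, with no condition on the unknown set of exactly reported points.*

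If the remaining samples were deleted instead of coarsened, this task would be impossible [DGTZ18].

| | Covariance | Cells | Complexity |
|---|---|---|---|
| [FKKT21] | known | arbitrary | NP-hard |
| [FKKT21, KMZZZ26] | known | convex, information preserving | polynomial |
| This work | unknown | convex, information preserving | NP-hard |
| This work | unknown | diameter $D$ | $d^{\mathrm{poly}(D)}\widetilde O(\varepsilon^{-2})$ |
| This work | unknown | exact with probability $\beta$ | $d^{\mathrm{poly}(1/\beta)}\widetilde O(\varepsilon^{-2})$ |

We have not optimized the polynomials in the exponents. Our upper and lower bounds agree only up to the degree of the polynomial in $D$.

## 2 Preliminaries

**Notation.** Throughout, $d\ge2$ and $P^\star=\mathcal N(\mu^\star,\Sigma^\star)$. We write $|\cdot|$ for the Euclidean norm and $\|f\|_r$ for the $L^r$ norm under the Gaussian in context. A *quadratic* is a polynomial of degree at most 2. The letter $c$ denotes a small positive absolute constant that may change from line to line. Our algorithms use exact real arithmetic.

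**Coarse Samples.** A partition $\mathcal P$ consists of the fibers of a Borel map on $\mathbb R^d$, and $C(x)$ is the cell containing $x$. For a distribution $Q$, let $Q^{\mathcal P}$ be the law of $C(x)$ when $x\sim Q$. A coarse sample is a draw from $(P^\star)^{\mathcal P}$. If $Q'$ has density $h$ with respect to $Q$, then $Q'^{\mathcal P}$ has density $\mathbb E_Q[h\mid C]$ with respect to $Q^{\mathcal P}$.

**Definition 1** (Information Preservation [FKKT21]). *The partition is $\alpha$-information preserving at $P^\star$ if every Gaussian $Q$ satisfies*
$$\mathrm{TV}\big(Q^{\mathcal P},(P^\star)^{\mathcal P}\big)\ge\alpha\,\mathrm{TV}(Q,P^\star).$$

**Conditional Sampling.** Our algorithms access an observed cell $C$ only by drawing from $Q(\cdot\mid C)$ for Gaussians $Q$ of their choice. This is trivial for one-point cells. For a convex cell given by a separation oracle and an inner ball, a random walk does it in polynomial time with negligible error [LV07]. We count each draw as one step.

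**Fact 2.1** ([DMR18, AAL23]). *For $\Sigma'\succ0$, the distance $\mathrm{TV}(\mathcal N(\mu,\Sigma),\mathcal N(\mu',\Sigma'))$ is within absolute constant factors of*
$$\min\big\{1,\ |\Sigma'^{-1/2}(\mu-\mu')|+\|\Sigma'^{-1/2}\Sigma\Sigma'^{-1/2}-I\|_F\big\}.$$

**Fact 2.2** (Hypercontractivity and Carbery–Wright [CW01]). *Under a Gaussian $Q$, a polynomial $f$ of degree $k$ satisfies $\|f\|_r\le(r-1)^{k/2}\|f\|_2$ for $r\ge2$. If $f$ is a quadratic, then every set $S$ satisfies $\mathbb E[f^2\mathbf 1_S]\ge c\,Q(S)^5\|f\|_2^2$.*

## 3 Technical Overview

### 3.1 Assumptions on the Partition

Each algorithm uses one of the following assumptions. The hardness result shows that some assumption is necessary.

**Assumption 1** (Bounded Cells). *We have $\Sigma^\star\succeq I$, and all cells have diameter at most a known $D\ge2$.*

**Assumption 2** (Exact Fraction). *The union $S$ of the one-point cells has $P^\star(S)\ge\beta$ for a known $\beta\le1/2$.*

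### 3.2 Outline of the Algorithms

The method of [LMZ24] has three steps.

1. The biased moments of the data give a proxy at constant distance from the truth.
2. Low-degree polynomials, controlled through a bridge distribution, learn the unknown survival set relative to this proxy.
3. A convex program recovers the parameters.

We keep this plan and change the object learned in the second step. Given a proxy $Q_0$, put $q^\star=\log(dP^\star/dQ_0)$, which is a quadratic. We learn the *coarse log-likelihood ratio*
$$g(C)=\log\mathbb E_{Q_0}\big[e^{q^\star}\mid C\big].$$

To do so, we approximate $e^{q^\star/2}$ by a low-degree polynomial. The normalized geometric mean of $Q_0$ and $P^\star$ serves as the bridge. After relaxing squares to sums of squares, maximum likelihood becomes a concave program for every partition.

The relaxed solution is not a Gaussian, and we use it only to evaluate $g$. The value $g(C)$ lies between the extremes of $q^\star$ on $C$. In $L^2$, the variation of a quadratic inside a cell can exceed its norm. In $L^p$ with $p\gg D^2$, that variation is a small fraction of the norm (Lemma 5.3). Repeated $L^p$ regression therefore contracts toward $q^\star$. A local iteration then gives the rate $\widetilde O(1/\varepsilon^2)$.

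### 3.3 Outline of the Hardness Proof

Five convex cells in the plane reveal the magnitude of a correlation $\rho$ and hide its sign. This encodes a Boolean variable. Other cells reveal linear combinations of several correlations, which encode clauses. A selector coordinate decides which measurement is made.

The delicate point is information preservation with a *constant* $\alpha$. It requires that an assignment violating few clauses be proportionally close to the solution. Strong PCPs [Par21] supply formulas with this property.

## 4 Related Works

**Coarse and Censored Data.** The closest works are [FKKT21, KMZ25, KMZZZ26], discussed above. Local convergence of likelihood methods under coarsening is studied in [KMZ25] and, for EM, in [BWY17]. Our last subroutine is an argument of that kind. Covariance estimators are known for particular coordinatewise mechanisms, such as one-bit quantization [DiMR22] and self-censoring [BDGW25].

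**Truncated Statistics.** With a membership oracle for the survival set, truncated Gaussians can be learned in polynomial time [DGTZ18]. For unknown sets, algorithms depend on the complexity of the set [LMZ24, LSSW26], and statistical query lower bounds are known [DKPZ24]. Under Assumption 2 we have no membership oracle for $S$. The coarse reports take its place.

**Borrowed Tools.** Squared Hermite expansions were used as density models in [GN87], and their semidefinite relaxation appears in [MBR20]. The moment inequality behind Lemma 5.3 also follows from [Lat06] and is a Bernstein–Markov inequality in the sense of [EI20]. We include a short proof.

## 5 Polynomial Time Algorithms With Unknown Covariance

**Theorem 5.1** (Bounded Cells). *Let Assumption 1 hold and let $\varepsilon\in(0,1/2)$. There is an algorithm that, with probability at least $0.9$, outputs a Gaussian $\widehat Q$ with $\mathrm{TV}(\widehat Q,P^\star)\le\varepsilon$. Its time and sample complexity are*
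$$d^{\mathrm{poly}(D)}+2^{\mathrm{poly}(D)}\,\mathrm{poly}(d)\,\varepsilon^{-2}\log^2(1/\varepsilon).$$

**Theorem 5.2** (Exact Fraction). *The same statement holds under Assumption 2, with $1/\beta$ in place of $D$.*

Under Assumption 1, let $p$ be the least even integer above $c_1D^2$, where $c_1$ is a large absolute constant. Put $\lambda=(4p)^{-2p}$ and $\gamma=c_2\lambda$, where $c_2$ is a small absolute constant.

> **Algorithm 1** (Estimation From Bounded Cells)
>
> **(Subroutine A)** Compute a proxy $Q_0$ from one point of each observed cell.
> *# Guarantee: $Q_0$ is $\mathrm{poly}(D)$-close to $P^\star$ (Lemma 5.4).*
>
> **(Subroutine B)** Maximize the coarse likelihood over sums of squares to obtain $\widehat g$.
> *# Guarantee: $\|\widehat g-g\|_p\le\gamma$ (Lemma 5.6).*
>
> **(Subroutine C)** Fit a quadratic $q$ by repeated $L^p$ regression, and set $Q_1\propto e^qQ_0$.
> *# Guarantee: $\mathrm{TV}(Q_1,P^\star)=O(\gamma)$ (Lemma 5.7).*
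>
> **(Subroutine D)** Refine $Q_1$ by local likelihood steps.
> *# Guarantee: the output is $\varepsilon$-close to $P^\star$ (Lemma 5.8).*

### 5.1 Quadratics Vary Little Within Cells

**Lemma 5.3.** *Let Assumption 1 hold, and let $Q$ be a Gaussian with covariance at least $I/4$. In coordinates where $Q$ is standard, write a quadratic as $f=x^\top Ax+b^\top x+a$ with $A$ symmetric. Define*
$$\omega_f(x)=2D|\nabla f(x)|+4D^2\|A\|_{\mathrm{op}}.$$
*Then:*

*(a) $|f(x')-f(x)|\le\omega_f(x)$ for all $x'\in C(x)$;*

*(b) $\|\omega_f\|_p\le\|f\|_p/100$;*

*(c) $\|\mathbb E_Q[f\mid C]\|_2^2\ge\lambda\|f\|_2^2$.*

*Proof.* In these coordinates the cells have diameter at most $2D$, so (a) is Taylor's formula.

For (b), take independent $x,x'\sim Q$. The vectors $u=(x+x')/\sqrt2$ and $v=(x-x')/\sqrt2$ are independent standard Gaussians, and
$$f(x)-f(x')=v^\top(2Au+\sqrt2\,b).$$
Let $m_p=\Theta(\sqrt p)$ be the $L^p$ norm of a standard normal variable. Conditioning on $u$ gives
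$$2\|f\|_p\ge m_p\,\big\||2Au+\sqrt2\,b|\big\|_p.$$
Since $u$ is symmetric, the last norm is at least $\sqrt2|b|$, and also at least $\||2Au|\|_p\ge2m_p\|A\|_{\mathrm{op}}$. Hence $\||\nabla f|\|_p=O(\|f\|_p/\sqrt p)$ and $\|A\|_{\mathrm{op}}=O(\|f\|_p/p)$. The choice of $p$ gives (b).

For (c), let $\bar f=\mathbb E_Q[f\mid C]$. By (a) and (b), $\|\bar f\|_p\ge\|f\|_p/2\ge\|f\|_2/2$. By Cauchy–Schwarz, Jensen's inequality, and Fact 2.2,
$$\|\bar f\|_p^p\le\|\bar f\|_2\,\|\bar f\|_{2p-2}^{p-1}\le\|\bar f\|_2\,(2p\|f\|_2)^{p-1}.$$
Thus $\|\bar f\|_2\ge(4p)^{-p}\|f\|_2$. ∎

### 5.2 Finding a Proxy

**Definition 2.** *For $K\ge2$, a Gaussian $Q_0$ is $K$-close to $P^\star$ if, in coordinates where $Q_0$ is standard, $P^\star=\mathcal N(m,\Sigma)$ with*
$$|m|\le K,\qquad\|\Sigma-I\|_F\le K,\qquad I/K\preceq\Sigma\preceq KI.$$

In this case the mean and variance of $q^\star=\log(dP^\star/dQ_0)$ under $P^\star$ are $K^{O(1)}$, by direct computation. Fact 2.2 then gives
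$$\|q^\star\|_{L^r(P^\star)}\le rK^{O(1)}\qquad(r\ge2).\tag{1}$$

**Lemma 5.4.** *Let Assumption 1 hold. Draw $O(d^2)$ cells and choose a point $y_j$ in each. Let $\mu_0$ and $\widehat\Sigma$ be the empirical mean and covariance of these points, and let $\Sigma_0=\widehat\Sigma+(I-\widehat\Sigma)_+$. With probability $0.99$, the Gaussian $Q_0=\mathcal N(\mu_0,\Sigma_0)$ is $O(D^6)$-close to $P^\star$.*

*Proof.* Put $W=(\Sigma^\star)^{-1/2}\preceq I$. Let $\mu_x,\Sigma_x$ be the empirical mean and covariance of the hidden points $x_j$. With probability $0.99$, both $|W(\mu_x-\mu^\star)|$ and $\|W\Sigma_xW-I\|_F$ are at most $1/2$.

The errors $e_j=y_j-x_j$ satisfy $|We_j|\le|e_j|\le D$. So the empirical covariance of $We$ has Frobenius norm at most $D^2$. By Cauchy–Schwarz, applied to each coordinate of $We$, its cross-covariance with $Wx$ has Frobenius norm at most $\sqrt{3/2}\,D$. Therefore
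$$|W(\mu_0-\mu^\star)|\le2D,\qquad\|W(\widehat\Sigma-\Sigma^\star)W\|_F\le4D^2.$$
Moreover,
$$\Sigma^\star\preceq2\Sigma_x\preceq4\widehat\Sigma+4D^2I\preceq8D^2\Sigma_0.\tag{2}$$

Let $\Pi$ project onto the eigenspaces of $\widehat\Sigma$ with eigenvalue below 1. By (2), $\Pi\Sigma^\star\Pi\preceq8D^2\Pi$. Since $\Sigma^\star\succeq I$, we also have
$$0\preceq(I-\widehat\Sigma)_+\preceq\Pi(\Sigma^\star-\widehat\Sigma)\Pi.$$
The right side has Frobenius norm at most $8D^2\cdot4D^2$. Hence $\|W(\Sigma_0-\Sigma^\star)W\|_F\le36D^4$. Together with (2), this gives the claim after changing coordinates. ∎

### 5.3 Learning the Coarse Likelihood

Nothing in this subsection depends on the partition. We abbreviate $\mathbb E_0=\mathbb E_{Q_0}$ and $\mathbb E_\star=\mathbb E_{P^\star}$.

**Lemma 5.5** (Approximation Through a Bridge). *Let $Q_0$ be $K$-close to $P^\star$ and let $\delta\le1/2$. The function $u=e^{q^\star/2}$ is within $\delta$ in $L^2(Q_0)$ of a polynomial of degree $O(K^4\log(1/\delta))$.*

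*Proof.* Take $Q_0$ to be standard. Let $r_{b,T}$ be the density of $\mathcal N(b,I+T)$ with respect to $Q_0$. Completing the square gives $u=\kappa\,r_{b,T}$, where
$$\kappa=\mathbb E_0u\le1,\qquad b=(\Sigma+I)^{-1}m,\qquad T=(\Sigma-I)(\Sigma+I)^{-1}.$$
Here $|b|\le K$, $\|T\|_F\le K$, and $\|T\|_{\mathrm{op}}\le1-1/K$.

The Hermite coefficients of $r_{b,T}$ have generating function $\exp(b^\top z+z^\top Tz/2)$. Multiplying the part of degree $j$ by $s^j$ therefore produces $r_{sb,s^2T}$. A Gaussian integral gives
$$\|r_{b,T}\|_2^2=\det(I-T^2)^{-1/2}\exp\big(b^\top(I-T)^{-1}b\big).$$
Choose $s^2=1+1/(2K)$. Then $\|s^2T\|_{\mathrm{op}}\le1-1/(2K)$, so $\|r_{sb,s^2T}\|_2^2\le e^{O(K^3)}$. The part of $u$ above degree $\ell$ thus has squared norm at most $s^{-2\ell}e^{O(K^3)}$. ∎

**Lemma 5.6** (Learning $g$). *Let $Q_0$ be $K$-close to $P^\star$. For any $p\ge2$ and $\gamma\le1/2$, there is $\ell=O(K^4p\log(Kp/\gamma))$ with the following property. In time $d^{O(\ell)}$, one can find a function $\widehat g$ on cells such that, with probability $0.99$,*
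$$\|\widehat g-g\|_{L^p(P^\star)}\le\gamma.$$
*On any observed cell, $\widehat g$ can be evaluated to within $\gamma$ in time $d^{O(\ell)}\log(1/\eta)$, with failure probability $\eta$.*

*Proof.* Set $\delta=(\gamma/(Kp))^{c_3p}$ for a large constant $c_3$, and take $\ell$ from Lemma 5.5. Write $H=e^g=\mathbb E_0[u^2\mid C]$.

**The program.** Let $\psi$ be the vector of the $n\le(d+1)^\ell$ orthonormal Hermite polynomials for $Q_0$ of degree at most $\ell$. Replace $\psi$ by zero wherever $|\psi|>R:=3^\ell\sqrt n/\delta^2$.

Let $a$ list the Hermite coefficients of $u$ up to degree $\ell$, so that $|a|\le1$. Before the replacement, $|\psi|>R$ has probability at most $n/R^2$. By Cauchy–Schwarz and Fact 2.2, the replacement changes $a^\top\psi$ by at most $\delta$ in $L^2(Q_0)$. Hence $\|u-a^\top\psi\|_{L^2(Q_0)}\le2\delta$.

For $M\succeq0$ with $\operatorname{tr}M\le1$, define
$$H_M(C)=\delta+\mathbb E_0[\psi^\top M\psi\mid C],\qquad L(M)=\mathbb E_\star\log H_M.$$
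Then $\delta\le H_M\le\delta+R^2$ and $\mathbb E_0H_M\le1+\delta$.

The function $\log H_M(C)$ is bounded, concave, and $(R^2/\delta)$-Lipschitz in $M$. Conditional sampling estimates the bounded matrix $\mathbb E_0[\psi\psi^\top\mid C]$. By Hoeffding's inequality and a net, $\mathrm{poly}(n,R,1/\delta)=d^{O(\ell)}$ cells and conditional draws approximate $L$ uniformly to within $\delta/3$. Concave maximization then finds $\widehat M$ with $L(\widehat M)\ge\max L-\delta$. We set $\widehat g=\log H_{\widehat M}$. The bounds on $H_M$ also give the claim about evaluation.

**A feasible point with large value.** Jensen's inequality gives
$$e^{-g}=\mathbb E_\star[e^{-q^\star}\mid C]\ge\exp(-\mathbb E_\star[q^\star\mid C]).$$
So (1) implies $\|g_+\|_r\le rK^{O(1)}$. Put $B=K^{O(1)}+\log(1/\delta)$ and $Y=\log(H/H_{aa^\top})$. Then $\|Y_+\|_2=O(B)$.

The triangle inequality in conditional $L^2$ yields
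$$\mathbb E_\star\big[(1-e^{-Y/2})_+^2\big]=\mathbb E_0\Big[\big(\sqrt H-\sqrt{H_{aa^\top}}\big)_+^2\Big]\le4\delta^2.$$
Since $Y_+\le(2+Y_+)(1-e^{-Y/2})_+$, Cauchy–Schwarz gives $\mathbb E_\star Y=O(\delta B)$. Consequently $Z=\widehat g-g$ satisfies $\mathbb E_\star Z\ge-O(\delta B)$.

**Accuracy.** We have $\mathbb E_\star e^Z=\mathbb E_0H_{\widehat M}\le1+\delta$ and $Z\le2(e^{Z/2}-1)$. Therefore
$$\mathbb E_\star(1-e^{Z/2})^2=\mathbb E_\star e^Z-1-2\,\mathbb E_\star(e^{Z/2}-1)\le\delta-\mathbb E_\star Z=O(\delta B).$$
It follows that $\mathbb E_\star\min\{Z^2,1\}=O(\delta B)$.

The bounds $\mathbb E_\star e^Z\le2$ and $-Z\le g_++\log(1/\delta)$ give $\|Z\|_{2p}=O(pB)$. Finally, $|Z|^p\le\min\{|Z|,1\}\max\{|Z|,1\}^p$, so Cauchy–Schwarz gives
$$\|Z\|_p\le O\big((\delta B)^{1/(2p)}\,pB\big)\le\gamma.\qquad∎$$

### 5.4 From the Coarse Likelihood to the Parameters

**Lemma 5.7.** *Let Assumption 1 hold, with $p$ and $\gamma$ as in Algorithm 1. Suppose Subroutines A and B succeed. In time $d^{\mathrm{poly}(D)}$, one can find a Gaussian $Q_1$ with $\mathrm{TV}(Q_1,P^\star)=O(\gamma)$, with probability $0.98$.*

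*Proof.* Norms and the functions $\omega_f$ refer to $P^\star$. For a quadratic $q$, define
$$\Lambda_C(q)=\log\mathbb E_0[e^q\mid C].$$
Thus $\Lambda_C(q^\star)=g(C)$. Start from $q=0$ and perform $J=O(p\log p)$ rounds of the following steps.

1. Draw $N=(dp)^{O(p)}$ fresh cells $C_j$ and choose points $y_j\in C_j$.
2. Compute $r_j=\widehat g(C_j)-\Lambda_{C_j}(q)$ to within $O(\gamma)$.
3. Find a quadratic $e$ minimizing $\sum_j|r_j-e(y_j)|^p$, and replace $q$ by $q+e$.

Step 3 is a convex program, and solving it to within $\gamma$ in empirical $L^p$ norm suffices. Write $\|\cdot\|_N$ for that norm. Functions are evaluated at the hidden points $x_j$ unless $y$ is indicated.

Assume inductively that $\|q\|_2=\mathrm{poly}(D)$. In each round, the following events hold except with probability $1/(100J)$.

- **(i)** Every quadratic $f$ satisfies $\frac12\|f\|_p\le\|f\|_N\le2\|f\|_p$ and $\|\omega_f\|_N\le\|f\|_N/25$. Indeed, $f^p$ and $|\nabla f|^p$ have degree at most $2p$. In standard coordinates their coefficients are at most $d^{O(p)}\|f\|_2^p$. Chebyshev's inequality estimates all moments of degree at most $2p$ to within $(dp)^{-c_4p}$, for any chosen constant $c_4$. Now apply Lemma 5.3(b).
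- **(ii)** $\|\widehat g-g\|_N=O(\gamma)$. This follows from Markov's inequality, since $J^{1/p}=O(1)$.
- **(iii)** $\omega_q(x_j)\le\mathrm{poly}(D)\sqrt{\log N}$ for all $j$. This follows from Gaussian concentration of $|\nabla q|$, since $q$ is independent of the fresh sample.

By (iii), $e^{q-q(y_j)}$ and its reciprocal are at most $N\,2^{\mathrm{poly}(D)}$ on $C_j$. Conditional sampling therefore performs Step 2 in time $d^{\mathrm{poly}(D)}$, with total failure probability at most $0.01$.

Let $f=q^\star-q$. The difference $\Lambda_{C_j}(q^\star)-\Lambda_{C_j}(q)$ lies between the infimum and supremum of $f$ on $C_j$. By Lemma 5.3(a), it is within $2\omega_f(x_j)$ of $f(y_j)$. Thus (i) and (ii) give
$$\|r-f(y)\|_N\le\tfrac2{25}\|f\|_N+O(\gamma).$$
Apply (i) to $e-f$ and use the minimality of $e$:
$$\tfrac{24}{25}\|e-f\|_N\le\|(e-f)(y)\|_N\le\tfrac4{25}\|f\|_N+O(\gamma).$$
Hence the new error satisfies $\|f-e\|_p\le\frac23\|f\|_p+O(\gamma)$. By (1), this also maintains the inductive assumption.

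After $J$ rounds, $\|q-q^\star\|_2=O(\gamma)$. The measure $e^qQ_0=e^{q-q^\star}P^\star$ is then proportional to a Gaussian $Q_1$. Fact 2.1 gives $\mathrm{TV}(Q_1,P^\star)=O(\gamma)$. ∎

### 5.5 Local Refinement

**Lemma 5.8.** *Let $\lambda\in(0,1)$. Suppose that $\|\mathbb E_Q[f\mid C]\|_2^2\ge\lambda\|f\|_2^2$ for all quadratics $f$ and all Gaussians $Q$ with $\mathrm{TV}(Q,P^\star)\le\lambda$. Given $Q_1$ with $\mathrm{TV}(Q_1,P^\star)\le c\lambda$, one can reach error $\varepsilon$ with probability $0.99$ in time $\mathrm{poly}(d/\lambda)\,\varepsilon^{-2}\log^2(1/\varepsilon)$.*

*Proof.* For the current Gaussian $Q$, let $\varphi$ list its orthonormal Hermite polynomials of degrees 1 and 2. Write $h=dP^\star/dQ\propto e^{\zeta^\top\varphi}$. When either quantity is small, $|\zeta|=\Theta(\mathrm{TV}(Q,P^\star))$ by Fact 2.1. Quadratics have subexponential tails, so
$$\|h-1-\zeta^\top\varphi\|_{L^2(Q)}=O(|\zeta|^2).\tag{3}$$

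In each round, draw fresh cells and one point $x'\sim Q(\cdot\mid C)$ from each. Let $\xi$ be the average of $\varphi(x')$, and update to $Q'\propto e^{\xi^\top\varphi}Q$.

Put $\bar\varphi=\mathbb E_Q[\varphi\mid C]$ and $F=\mathbb E_Q[\bar\varphi\bar\varphi^\top]$. By assumption, $\lambda I\preceq F\preceq I$. By (3),
$$\mathbb E\xi=\mathbb E_Q[h\bar\varphi]=F\zeta+O(|\zeta|^2).$$
If $|\xi-\mathbb E\xi|\le\eta$, then
$$|\zeta-\xi|\le(1-\lambda)|\zeta|+O(|\zeta|^2)+\eta.$$

Passing from $Q$ to $Q'$ multiplies the standard deviation of any quadratic by at most $1+O(|\xi|)$. This follows from $\|dQ'/dQ-1\|_2=O(|\xi|)$ and Fact 2.2. As long as $|\zeta|$ and $\eta$ are at most a small multiple of $\lambda$, the new parameter therefore satisfies
$$|\zeta'|\le(1-\lambda/2)|\zeta|+2\eta.$$

Choose $\eta=c\lambda^2\varepsilon$. The required bound on $|\zeta|$ persists, and $J=O(\lambda^{-1}\log(1/\varepsilon))$ rounds suffice. Since $\mathbb E|\varphi(x')|^2\le\|h\|_2\,\||\varphi|^2\|_2=O(d^2)$, Chebyshev's inequality shows that $O(Jd^2/\eta^2)$ cells per round are enough. ∎

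### 5.6 Proofs of Theorems 5.1 and 5.2

*Proof of Theorem 5.1.* Apply Lemmas 5.4, 5.6, 5.7, and 5.8 in order. We have $K=O(D^6)$ and $\log(1/\gamma)=O(p\log p)$, so $\ell=\mathrm{poly}(D)$. Lemma 5.3(c) verifies the hypothesis of Lemma 5.8. The failure probabilities sum to less than $0.1$. ∎

*Proof of Theorem 5.2.* Only Subroutines A and C change. We analyze them in coordinates where $P^\star$ is standard.

*Subroutine A.* A quadratic $f$ with mean zero and variance one satisfies $|\mathbb E_\star[f\mid S]|\le\beta^{-1/2}$. So conditioning on $S$ changes the mean by $O(1/\beta)$, and the covariance by $O(1/\beta)$ in Frobenius norm. Every one-dimensional marginal of the conditional law has density at most $1/\beta$, and hence variance at least $c\beta^2$. The empirical mean and covariance of $\mathrm{poly}(d/\beta)$ exact samples therefore define a $\mathrm{poly}(1/\beta)$-close proxy. This is the initialization of [DGTZ18, LMZ24].

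*Subroutine C.* Run Lemma 5.6 with $p=2$ and $\gamma=c\beta^8$. On a one-point cell, $g(\{x\})=q^\star(x)$. Draw $\mathrm{poly}(d/\beta)$ fresh cells, and fit a quadratic $q$ to $\widehat g$ on the one-point cells by least squares.

By Fact 2.2 and Chebyshev's inequality, with probability $0.99$ the empirical mean of $f^2\mathbf 1_S$ is at least $c\beta^5\|f\|_2^2$ for every quadratic $f$. By Markov's inequality, with probability $0.99$ the residual of $q^\star$ has empirical $L^2$ norm $O(\gamma)$. Hence $\|q-q^\star\|_2=O(\gamma\beta^{-5/2})$.

Finally, if $\mathrm{TV}(Q,P^\star)\le\beta/2$, Fact 2.2 gives
$$\|\mathbb E_Q[f\mid C]\|_2^2\ge\mathbb E_Q[f^2\mathbf 1_S]\ge c\beta^5\|f\|_2^2.$$
So Lemma 5.8 applies with $\lambda=c\beta^5$, starting from $Q_1\propto e^qQ_0$. ∎

## 6 Hardness of Covariance Estimation With Convex Cells

**Theorem 6.1.** *There are absolute constants $\alpha,\varepsilon_0>0$ such that the following holds for every fixed $\tau\in(0,1]$. Unless $\mathsf{NP}=\mathsf{RP}$, no $\mathrm{poly}(d)$ time algorithm finds, with probability $2/3$, a Gaussian within total variation distance $\varepsilon_0$ of $P^\star$ on all instances in which:*

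- *$\mu^\star=0$ and $I\preceq\Sigma^\star\preceq3I$;*
- *the partition is known and $\alpha$-information preserving at $P^\star$;*
- *every cell is a convex polyhedron of diameter at most $d^\tau$.*

Cells may be lower-dimensional or half-open, and real numbers are read to polynomial precision. Conditional sampling can be implemented from the description of our cells, so it gives the learner no extra power.

In the reduction, $d$ and the diameter $D$ are polynomial in the size of the input formula. A running time of $d^{D^{o(1)}}$ in Theorem 5.1 would therefore give a randomized $2^{N^{o(1)}}$ time algorithm for SAT on inputs of size $N$.

We use the following consequence of Paradise's smooth strong canonical PCPs [Par21] and the Valiant–Vazirani theorem [VV86]. A statement of this form was hypothesized in [FKS19].

**Fact 6.2** (Stable 3SAT). *There are constants $B$ and $c_0>0$ for which the following search problem is NP-hard under randomized reductions. The input is a 3CNF formula in which each variable occurs in at most $B$ clauses. It is promised to have a satisfying assignment $\sigma^\star$ such that every assignment $\sigma$ violates at least $c_0\,\mathrm{Ham}(\sigma,\sigma^\star)$ clauses. The task is to find $\sigma^\star$.*

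Constants in this section may depend on $B$ and $c_0$.

### 6.1 Encoding the Formula by Correlations

Give each clause two new Boolean variables $s_1,s_2$ and the equation
$$(\text{sum of its literals})-s_1-2s_2=1.$$
A satisfied clause determines $s_1,s_2$ uniquely. A violated clause admits no solution.

Subtract $1/2$ from each of the $n$ Boolean variables. This gives a system $A\rho=b$ with a unique solution $\rho^\star\in\{\pm1/2\}^n$. Each row has at most five nonzero entries and each column has at most $B$, so $\|A\|_{\mathrm{op}}=O(1)$. Color the equations with $3B$ colors so that equations of the same color have disjoint supports.

**Lemma 6.3.** *Every $\rho\in\mathbb R^n$ satisfies*
$$|\rho-\rho^\star|=O\big(|A\rho-b|+|\rho^2-\tfrac14|\big),$$
*where the square is taken coordinatewise.*

*Proof.* Round $\rho$ to the nearest $\bar\rho\in\{\pm1/2\}^n$. Then $|\rho-\bar\rho|\le2|\rho^2-\frac14|$.

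Suppose $\bar\rho$ violates $V$ equations. Their residuals are nonzero integers, so $V\le|A\bar\rho-b|^2$. By Fact 6.2's promise, at most $V/c_0$ original variables differ from $\rho^\star$. A new variable can differ only if its equation is violated or contains one of those original variables. Thus $|\bar\rho-\rho^\star|^2=O(V)$. The triangle inequality and $\|A\|_{\mathrm{op}}=O(1)$ finish the proof. ∎

**The sign gadget.** Partition the $(x,y)$-plane into five convex cells:
$$\{y>1\},\quad\{y<-1\},\quad\{|y|\le1,\ x>1\},\quad\{|y|\le1,\ x<-1\},\quad[-1,1]^2.$$
Let $G(\rho)$ be the probability of the square under standard normal variables with correlation $\rho$.

**Lemma 6.4.** *The probabilities of the five cells depend only on $|\rho|$. Moreover, $|G(\rho)-G(1/2)|\ge c|\rho^2-\frac14|$ on $[-1,1]$.*

*Proof.* The function $G$ is even. The first two probabilities do not depend on $\rho$. The next two are equal by central symmetry, so $G(\rho)$ determines them.

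The bivariate density satisfies $\partial_\rho\phi_\rho=\partial_x\partial_y\phi_\rho$. Integrating over the square gives, for $0\le\rho<1$,
$$G'(\rho)=\frac{e^{-1/(1+\rho)}-e^{-1/(1-\rho)}}{\pi\sqrt{1-\rho^2}}\ge\frac{\rho}{2\pi e}.$$
Integrate this bound between $1/2$ and $|\rho|$. ∎

### 6.2 The Gaussian and the Partition

Let $d=\lceil n^{2/\tau}\rceil$. Use coordinates $(t,x,y,w)$, where $t\in\mathbb R$, $x,y\in\mathbb R^n$, and $w$ contains the remaining coordinates.

Let $P_\rho$ be the centered Gaussian with unit variances, $\mathrm{Cov}(x_i,y_i)=\rho_i$, and all other covariances zero. Set $P^\star=P_{\rho^\star}$. Its eigenvalues lie in $[1/2,3/2]$, so scaling by $\sqrt2$ gives the normalization in the theorem.

Identify $[n]$ with distinct nonzero vectors of $\mathbb F_2^r$, where $n<2^r\le2n$. A cell always reveals $t$ and $w$. It reveals more according to the value of $t$:

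1. For $t\in[0,1)$ it reveals $x$. For $t\in[1,2)$ it reveals $y$.
2. Divide $[2,3)$ into equal intervals indexed by $a\in\mathbb F_2^r$. On interval $a$, it reveals $x_i$ when $\langle a,i\rangle=0$ and $y_i$ when $\langle a,i\rangle=1$.
3. For $t\in[3,4)$ it reveals the gadget cell of every pair $(x_i,y_i)$.
4. For $t\in[3+j,4+j)$ with $1\le j\le3B$, it reveals the following for each equation $e$ of color $j$:
$$U_e=\sum_iA_{ei}x_i,\qquad V_e=\sum_{i:A_{ei}\ne0}y_i.$$

Finally, intersect these cells with a grid of cubes of side $2n$ in the $(x,y)$ coordinates, with one cube centered at the origin. The resulting cells are convex polyhedra of diameter $O(n^{3/2})$, which is at most $d^\tau$ for large $n$.

### 6.3 The Partition Preserves Information

We first record a bound for product distributions. Fix $\pi_0\in(0,1)$, let $\pi\in[0,1]^n$, and put $s=|\pi-\pi_0\mathbf 1|$. Then
$$\mathrm{TV}\Big(\textstyle\bigotimes_i\mathrm{Ber}(\pi_i),\ \mathrm{Ber}(\pi_0)^{\otimes n}\Big)\ge c\min\{1,s\},\tag{4}$$
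where $c$ depends only on $\pi_0$.

To see this, write the likelihood ratio as $\prod_i(1+(\pi_i-\pi_0)\xi_i)$, with independent, bounded, centered $\xi_i$. Its linear part has $L^1$ norm $\Omega(s)$, by comparing second and fourth moments. For $s\le1$, its higher-order part has $L^2$ norm $O(s^2)$. This proves (4) for small $s$. For larger $s$, use that the Hellinger affinity is at most $e^{-cs^2}$.

**Lemma 6.5.** *The partition is $\Omega(1)$-information preserving at $P^\star$.*

*Proof.* Refining a partition cannot decrease total variation distance, so we may ignore the grid. Let $Q$ be any Gaussian, and let $\delta=\mathrm{TV}(Q^{\mathcal P},(P^\star)^{\mathcal P})$. We must show that $\mathrm{TV}(Q,P^\star)=O(\delta)$. We may assume that $\delta$ is below a small constant.

The two laws of $t$ are within distance $\delta$. Given $t$, the vector $(x,y,w)$ has law $\mathcal N(m+tm',\Sigma)$ under $Q$, for some fixed $m,m',\Sigma$. Let $\delta(t)$ be the distance between the two conditional laws of the report. The triangle inequality gives $\mathbb E_{t\sim\mathcal N(0,1)}\delta(t)\le2\delta$. Hence $\int\delta(t)\,dt=O(\delta)$ over each unit interval used in the construction.

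**Step 1: All parameters except the $x$–$y$ block.** On $[0,1)$ the report contains $(x,w)$, which is standard Gaussian under $P^\star$. For any vectors $v,v'$, we have $|v+tv'|\ge c(|v|+|v'|)$ on at least half of this interval. The same holds for $(y,w)$ on $[1,2)$.

Fact 2.1 now gives $|m|+|m'|=O(\delta)$. It also shows that, outside the $x$–$y$ block, $\Sigma$ agrees with the identity to Frobenius error $O(\delta)$.

**Step 2: Off-diagonal entries of that block.** Let $E$ be the off-diagonal part of the $x$–$y$ block of $\Sigma$. Let $E_a$ be its submatrix corresponding to the coordinates revealed on interval $a$. On that interval, Fact 2.1 gives $\delta(t)\ge c\min\{1,\|E_a\|_F\}$.

For $i\ne j$, the pair $(x_i,y_j)$ is revealed for one quarter of all $a$. Therefore
$$\operatorname{avg}_a\|E_a\|_F^2=\tfrac14\|E\|_F^2,\qquad\|E_a\|_F\le\|E\|_F.$$
These imply $\operatorname{avg}_a\min\{1,\|E_a\|_F\}\ge\frac14\min\{1,\|E\|_F\}$. Hence $\|E\|_F=O(\delta)$.

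**Step 3: Reduction to $P_\rho$.** Define $\rho_i=\Sigma_{x_iy_i}$, and choose $t\in[3,4)$ with $\delta(t)=O(\delta)$. Conditionally on this $t$, each pair $(x_i,y_i)$ has mean $O(\delta)$ and variances $1\pm O(\delta)$. Standardizing the pair changes the probability of the square by $O(\delta)$.

Its correlation $\widetilde\rho_i$ therefore satisfies $|G(\widetilde\rho_i)-G(1/2)|=O(\delta)$. By Lemma 6.4, $|\rho_i|\le0.6$ for every $i$. So $P_\rho$ is well conditioned. Steps 1 and 2, with Fact 2.1, now give
$$\mathrm{TV}(Q,P_\rho)=O(\delta).\tag{5}$$

**Step 4: The correlations.** By (5), the coarse laws of $P_\rho$ and $P^\star$ are within distance $O(\delta)$. Under both, $t$ is standard and independent of the other coordinates. Their reports in rule 3, and for each color in rule 4, are thus within distance $O(\delta)$.

In rule 3, the indicators of the squares are independent Bernoulli variables with means $G(\rho_i)$ and $G(1/2)$, respectively. Inequality (4) and Lemma 6.4 give $|\rho^2-\frac14|=O(\delta)$.

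In rule 4, the pairs $(U_e,V_e)$ of one color are independent. Under $P^\star$, their variances lie in $[1,8]$ and their correlations have absolute value at most $1/2$. The covariance of $U_e$ and $V_e$ is $(A\rho)_e$ under $P_\rho$ and $b_e$ under $P^\star$. Applying Fact 2.1 to each color gives $|A\rho-b|=O(\delta)$.

Lemma 6.3 yields $|\rho-\rho^\star|=O(\delta)$. So $\mathrm{TV}(P_\rho,P^\star)=O(\delta)$, and (5) completes the proof. ∎

### 6.4 Proof of Theorem 6.1

Coarse samples from $P^\star$ can be generated from the formula alone:

- The coordinates $t,w$, and those revealed by rules 1 and 2, are independent standard normal variables.
- By Lemma 6.4, the reports in rule 3 depend only on $|\rho_i^\star|=1/2$.
- In rule 4, the pairs are independent Gaussians with known variances and covariance $b_e$.
- The grid cube is the central one except with probability $O(ne^{-n^2/2})$.

We can therefore simulate polynomially many samples with negligible error. By Lemma 6.5, the instance meets all the promises of the theorem.

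For small enough $\varepsilon_0$, Fact 2.1 shows that a successful learner estimates each $\rho_i^\star$ to within $1/4$. The signs of these estimates give $\sigma^\star$, which can be checked against the formula. Fact 6.2 then implies $\mathsf{NP}=\mathsf{RP}$. ∎
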